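\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\baselineskip=17pt

\title[Multiple disjointness and invariant functions]{Multiple disjointness and invariant functions on products of $PI$-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of Rautio's theorem that a collection of $K(u)$-ambits whose flows are $PI$ is multiply disjoint exactly when its maximal equicontinuous factors are. The phase group is an arbitrary topological group, and neither metrisability nor an invariant measure is assumed. The proof works directly from the definition of a $PI$-flow and rests on three short lemmas, two of which concern continuous invariant functions. Structure groups, the $\tau$-topology and the regionally proximal relation are not used.
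\end{abstract}

\maketitle

\section{Introduction}

If a product of flows is minimal, then so is the product of their maximal equicontinuous factors. The converse is false in general, but it holds for important classes of flows. For two minimal flows, a general criterion was found by Ellis, Glasner and Shapiro (\cite{egs76}, Theorem 4.2); see also chapter 11 of \cite{auslander}. Rautio established the converse for any collection of $K(u)$-ambits whose flows are $PI$, and in particular for minimal distal flows (\cite{rautio}, Theorem 3.6). He used it to count the invariant means on the distal functions of $\mathbb{Z}$ and of $\R$.

The proof in \cite{rautio} is a reduction to the criterion of \cite{egs76}. That criterion belongs to the algebraic theory of minimal flows: it involves structure groups, the $\tau$-topology and the transfinitely defined group $G_\infty$. The reduction also needs the characterisation of $PI$-flows by $G_\infty$ (\cite{egs75}), a passage from discrete to topological phase groups, and a formula for the equicontinuous structure relation of a product (\cite{rautio}, Theorem 3.4).

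Our aim is to prove the same theorem (Theorem~\ref{main}) with none of these tools. We follow a single weak property of the product, namely that its continuous invariant functions are constant. This property is immediately inherited from the product of the maximal equicontinuous factors (Lemma~\ref{functions}). Weak as it is, it lifts minimality through an equicontinuous extension (Lemma~\ref{equicontinuous}). The $K(u)$ hypothesis lifts minimality through a proximal extension (Lemma~\ref{proximal}), and a $PI$-flow is by definition built from extensions of these two kinds.

The individual ideas have precedents. Proving disjointness by induction along a tower goes back to Furstenberg (\cite{furstenberg67}). The closest argument of this shape that we know is that of Dong, Shao and Ye (\cite{dsy}, section 7), who show that a weakly mixing system with dense minimal points is disjoint from all minimal $PI$-systems. Lemma~\ref{proximal} is a form of the standard proximal step in such arguments. Lemma~\ref{functions} is a supremum norm version of the familiar construction of an equicontinuous factor from the sections of an invariant set (\cite{mcmahon}, \cite{gw}). It also follows from Rautio's product formula, and Lemma 7.3 of Glasner and Host (\cite{gh}) is a related statement. Lemma~\ref{equicontinuous} is well known for compact group extensions, and its covering argument is the one normally used to show that homomorphisms of minimal flows are semi-open. In ergodic theory, a distal ergodic system is disjoint from an ergodic system precisely when their product is ergodic (see \cite{mrr}, which extends work of Berg). The point we add is that continuous invariant functions suffice for the topological theorem, so that one never has to prove first that the product is topologically transitive.

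The proof occupies section \ref{disjoint}. In the last section we note that it allows slightly weaker hypotheses, and we specialise it to abelian groups and to point-distal flows.

\section{Preliminaries}

We use the terminology of \cite{rautio}. The facts recalled here can be found in \cite{auslander} and \cite{devries}.

Fix a topological group $T$. A \emph{flow} is a non-empty compact Hausdorff space with a jointly continuous action of $T$. Products carry the diagonal action. A \emph{subflow} is a non-empty, closed, invariant subset, and a flow is \emph{minimal} if it is its own only subflow. A \emph{homomorphism} is a continuous equivariant surjection, and its range is a \emph{factor} of its domain. The quotient of a flow by a closed invariant equivalence relation is a factor. Following \cite{ek}, we call a flow \emph{topologically ergodic} if every continuous invariant real function on it is constant. Minimal flows are topologically ergodic, and both properties pass to factors.

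The universal ambit $T^{\LC}$ is a semigroup that acts on every flow $Z$, extending the action of $T$. This action commutes with homomorphisms, is coordinatewise on products, and for each $z \in Z$ the map $p \mapsto pz$ is a homomorphism of $T^{\LC}$ onto $\ov{Tz}$. Let $u \in T^{\LC}$ be a \emph{minimal idempotent}, that is, $u^2 = u$ and $T^{\LC}u$ is a minimal subflow of $T^{\LC}$. Then $uZ$ is the set of points fixed by $u$, and
\begin{equation}
\label{minimalpoint}
\ov{Tz} \text{ is minimal for every } z \in uZ,
\end{equation}
because $\ov{Tz} = (T^{\LC}u)z$ is a factor of $T^{\LC}u$.

A pair $(X,x)$ is a \emph{$K(u)$-ambit} if $Tx$ is dense in the flow $X$ and $utux = tx$ for all $t \in T$. In that case $Tx \subseteq uX$. Hence $X$ is minimal by \eqref{minimalpoint}, and $uX$ is dense in $X$. We need nothing else about $K(u)$-ambits.

Points $z,z'$ of a flow are \emph{proximal} if $pz = pz'$ for some $p \in T^{\LC}$. A homomorphism $\pi \colon Z \to W$ is \emph{proximal} if any two points of a fibre are proximal. It is \emph{equicontinuous} if, for every neighbourhood $A$ of the diagonal in $Z \times Z$, there is a neighbourhood $B$ of the diagonal such that
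\[
(a,b) \in B \text{ and } \pi(a) = \pi(b) \quad \Longrightarrow \quad (ta,tb) \in A \text{ for all } t \in T.
\]
If $\pi$ is equicontinuous and $Y$ is any flow, then $\pi \times \mathrm{id}_Y$ is equicontinuous, since two points in one of its fibres have the same $Y$-coordinate.

A flow is \emph{equicontinuous} if its homomorphism onto the one-point flow is. Distinct points of such a flow are never proximal. Every flow $X$ has a \emph{maximal equicontinuous factor} $X^{eq}$: each homomorphism from $X$ onto an equicontinuous flow factors through the canonical map $X \to X^{eq}$.

A minimal flow $X$ is \emph{strictly $PI$} if it is the top $X_\eta$ of an inverse system $(X_\alpha)_{\alpha \leq \eta}$ of flows and homomorphisms, indexed by ordinals, in which $X_0$ is a point, each $X_{\alpha+1} \to X_\alpha$ is equicontinuous or proximal, and $X_\alpha = \varprojlim_{\gamma < \alpha} X_\gamma$ at limit ordinals $\alpha$. A flow is \emph{$PI$} if it is the image of a strictly $PI$-flow under a proximal homomorphism.

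\section{Invariant functions and disjointness}
\label{disjoint}

A collection $\cX = \{X_i\}_{i \in I}$ of minimal flows is \emph{multiply disjoint}, written $\perp \cX$, if $\prod_{i \in I} X_i$ is minimal. A basic open set of the product restricts only finitely many coordinates, so $\perp \cX$ holds if and only if every finite subproduct is minimal. We put $\cX^{eq} = \{X_i^{eq}\}_{i \in I}$.

The hypothesis on the equicontinuous factors enters through the first lemma.

\begin{lem}
\label{functions}
Let $X_1, \dots, X_n$ be flows such that $X_1^{eq} \times \dots \times X_n^{eq}$ is minimal. Then $X_1 \times \dots \times X_n$ is topologically ergodic.
\end{lem}

\begin{proof}
Let $f$ be a continuous invariant real function on the product. Fix $i$, write the product as $X_i \times Y$, and put
\[
d(x,x') = \max_{y \in Y} |f(x,y) - f(x',y)|, \qquad x,x' \in X_i.
\]
This pseudometric is continuous because $Y$ is compact, and it is invariant because $f(tx,y) = f(x,t^{-1}y)$. Identifying points at distance zero gives a factor of $X_i$ with a continuous invariant metric. By compactness the metric induces the topology, so this factor is equicontinuous. Hence $d(x,x') = 0$ whenever $x$ and $x'$ have the same image in $X_i^{eq}$.

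Changing one coordinate at a time, we see that $f$ is constant on the fibres of $\prod_i X_i \to \prod_i X_i^{eq}$. It therefore descends to a continuous invariant function on a minimal flow, and so it is constant.
\end{proof}

The next two lemmas deal with the two kinds of extension in a $PI$ tower.

\begin{lem}
\label{equicontinuous}
Let $\pi \colon Z \to W$ be an equicontinuous homomorphism. If $W$ is minimal and $Z$ is topologically ergodic, then $Z$ is minimal.
\end{lem}

\begin{proof}
Suppose that $Z$ has a proper subflow. By Urysohn's lemma, there is a continuous $g \colon Z \to [0,1]$ that vanishes on this subflow and equals $1$ somewhere. The function
\[
f(z) = \sup_{t \in T} g(tz), \qquad z \in Z,
\]
is invariant, lower semicontinuous, and takes both values $0$ and $1$. We obtain a contradiction by showing that it is also upper semicontinuous.

Fix $z \in Z$ and $\varepsilon > 0$. Put $N = \ov{Tz}$, so that $f \leq f(z)$ on $N$. By the equicontinuity of $\pi$, there is a neighbourhood $B$ of the diagonal such that, if $(a,b) \in B$ and $\pi(a) = \pi(b)$, then $|g(ta) - g(tb)| < \varepsilon$ for all $t \in T$, and hence $f(a) \leq f(b) + \varepsilon$. By compactness, we can cover $Z$ with closed sets $C_1, \dots, C_k$ such that each $C_j$ lies in an open set $U_j$ with $U_j \times U_j \subseteq B$.

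Since $W$ is minimal, $\pi(N) = W$. Thus the finitely many closed sets $\pi(N \cap C_j)$ cover $W$, and one of them contains a non-empty open set $O$. For this $j$, the open set $V = U_j \cap \pi^{-1}(O)$ meets $N$. Every $a \in V$ lies in the same fibre as some $b \in N \cap C_j$, so
\[
f(a) \leq f(b) + \varepsilon \leq f(z) + \varepsilon.
\]
As $V$ meets $\ov{Tz}$, we have $tz \in V$ for some $t \in T$. Then $t^{-1}V$ is a neighbourhood of $z$ on which $f \leq f(z) + \varepsilon$, by the invariance of $f$.
\end{proof}

From now on, $u \in T^{\LC}$ is a fixed minimal idempotent.

\begin{lem}
\label{proximal}
Let $\pi \colon X \to X'$ be a proximal homomorphism of minimal flows, and let $Y$ be a flow in which $uY$ is dense. If $X' \times Y$ is minimal, then so is $X \times Y$.
\end{lem}

\begin{proof}
Let $N$ be a subflow of $X \times Y$, and take $x \in uX$ and $y \in uY$. Since $N$ maps onto $X' \times Y$, it contains a point $(x',y)$ with $\pi(x') = \pi(x)$. Choose $p \in T^{\LC}$ with $px = px'$. Then $p(x,y) = p(x',y) \in N$, so $N$ meets the orbit closure of $(x,y)$. This orbit closure is minimal by \eqref{minimalpoint}, whence $(x,y) \in N$.

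As $uY$ is dense, it follows that $\{x\} \times Y \subseteq N$. By invariance, $N$ contains the dense set $Tx \times Y$, so $N = X \times Y$.
\end{proof}

We can now adjoin one $PI$-flow to a minimal product.

\begin{prop}
\label{step}
Let $X$ be a $PI$-flow, and let $Y = Y_1 \times \dots \times Y_n$ be a minimal product of flows with $uY_i$ dense in $Y_i$ for each $i$. If $X^{eq} \times Y_1^{eq} \times \dots \times Y_n^{eq}$ is minimal, then so is $X \times Y$.
\end{prop}

\begin{proof}
Let $\theta \colon \wt{X} \to X$ be a proximal homomorphism with $\wt{X}$ strictly $PI$. The map $\wt{X} \to \wt{X}^{eq}$ identifies proximal points, so it factors through $\theta$. Hence $\wt{X}^{eq}$ is a factor of $X^{eq}$, and Lemma~\ref{functions} shows that $\wt{X} \times Y$ is topologically ergodic.

Let $(X_\alpha)_{\alpha \leq \eta}$ be the tower of $\wt{X}$. Each $X_\alpha$ is minimal, and each $X_\alpha \times Y$ is topologically ergodic, these being factors of $\wt{X}$ and $\wt{X} \times Y$. Note also that $uY = \prod_i uY_i$ is dense in $Y$. We show by induction that $X_\alpha \times Y$ is minimal. For $\alpha = 0$, this is the minimality of $Y$. The passage from $\alpha$ to $\alpha + 1$ is given by Lemma~\ref{proximal} if $X_{\alpha+1} \to X_\alpha$ is proximal, and by Lemma~\ref{equicontinuous}, applied to $X_{\alpha+1} \times Y \to X_\alpha \times Y$, if it is equicontinuous. At a limit ordinal $\alpha$, a subflow of $X_\alpha \times Y$ maps onto $X_\gamma \times Y$ for every $\gamma < \alpha$. It is therefore dense in the inverse limit $X_\alpha \times Y$, and so equal to it.

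Thus $\wt{X} \times Y$ is minimal, and so is its factor $X \times Y$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.6]{rautio}}]
\label{main}
For a topological group $T$ and a minimal idempotent $u \in T^{\LC}$, consider any collection $\cX = \{(X_i,x_i)\}_{i \in I}$ of $K(u)$-ambits in which every $X_i$ is $PI$. Then $\perp \cX$ if and only if $\perp \cX^{eq}$.
\end{thm}

\begin{proof}
Minimality passes to factors, so $\perp \cX$ implies $\perp \cX^{eq}$. For the converse, we may assume that $I = \{1, \dots, n\}$. Each $X_i$ is minimal, and $uX_i$ is dense in it. If $m < n$ and $X_1 \times \dots \times X_m$ is minimal, then Proposition~\ref{step} with $X = X_{m+1}$ shows that $X_1 \times \dots \times X_{m+1}$ is minimal. The result follows by induction on $m$.
\end{proof}

\section{Applications}

The induction above never uses that the first flow is $PI$ or that $uX_n$ is dense in the last one. This gives a little more, as could also be extracted from \cite{egs76}.

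\begin{cor}
\label{weaker}
Let $\cX = \{X_i\}_{i \in I}$ be a collection of minimal flows, and let $j,k \in I$ be distinct. Suppose that $X_i$ is $PI$ for all $i \neq j$ and that $uX_i$ is dense in $X_i$ for all $i \neq k$. Then $\perp \cX$ if and only if $\perp \cX^{eq}$.
\end{cor}

\begin{proof}
It is enough to treat finite subsets of $I$ containing $j$ and $k$. List such a set with $j$ first and $k$ last, and repeat the proof of Theorem~\ref{main}.
\end{proof}

A point is \emph{distal} if it is proximal only to itself, and a minimal flow with a distal point is \emph{point-distal}. For the second case of the next result we quote the structure theorem that point-distal minimal flows, and in particular minimal distal flows, are $PI$ (\cite{devries}, Corollary 4.49 on page 577).

\begin{cor}
Let $\cX$ be a collection of minimal flows. Suppose either that $T$ is abelian and all members of $\cX$ with at most one exception are $PI$, or that $T$ is arbitrary and all members of $\cX$ are point-distal. Then $\perp \cX$ if and only if $\perp \cX^{eq}$.
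\end{cor}

\begin{proof}
We may assume that $\cX$ has at least two members. By Corollary~\ref{weaker}, it suffices to show that $uX$ is dense in each member $X$. If $T$ is abelian, then $u$ commutes with the action of $T$, so $uX$ is invariant and hence dense. If $x \in X$ is distal, then so is $tx$ for every $t \in T$. Since $utx$ is proximal to $tx$, these points are equal, and $Tx \subseteq uX$.
\end{proof}

The density hypothesis cannot be dropped for two of the flows. Let $T = SL_2(\R)$ act on the projective line $X$. This flow is minimal and any two of its points are proximal, so $X$ is strictly $PI$ and $X^{eq}$ is a point. Yet the diagonal is a proper subflow of $X \times X$.

\end{document}
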